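\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\si}{\sigma}
\newcommand{\id}{\iota}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mg}[1]{\langle #1\rangle}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\plat}{plat}
\DeclareMathOperator{\wt}{wt}

\title{Eulerian expansions for descents on multipermutations\\ with precedence rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde proved that the polynomial counting nonnesting permutations by descents and plateaus is an Eulerian polynomial times a Narayana polynomial, and later extended this to canon permutations. We show that these factorizations are the one-term case of a positive expansion, valid for any multiset and any system of rules that force a given copy of a letter to precede a given copy of the next letter. Each term is a product of Eulerian polynomials and a partial $\gamma$-positive polynomial. We determine exactly which systems of rules give Elizalde's factorization. A version of the expansion for sign-graded posets proves the conjecture of Beck and Deligeorgaki that dissonant canon polynomials are $\gamma$-positive.
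\end{abstract}

\section{Introduction}

\subsection{Nonnesting and canon permutations}

The enumeration of restricted multiset permutations by descents goes back at least to the Stirling permutations of Gessel and Stanley~\cite{GS}. For a word $\pi=\pi_1\dots\pi_M$ of positive integers, an index $i\in[M-1]=\{1,\dots,M-1\}$ is an \emph{ascent}, a \emph{descent} or a \emph{plateau} according to whether $\pi_i$ is smaller than, larger than or equal to $\pi_{i+1}$. We write $\Des(\pi)$ for the set of descents, $\des(\pi)$ for its size, and $\plat(\pi)$ for the number of plateaus. Let $\Sym_n$ be the symmetric group on $[n]$, with identity $\id$, and let $A_n(t)=\sum_{\si\in\Sym_n}t^{\des(\si)}$ be the Eulerian polynomial.

A word with $k$ copies of each element of $[n]$ is a \emph{canon permutation} if there is some $\si\in\Sym_n$ such that, for every $a\in[k]$, the $a$th copies of the letters spell $\si$. For $k=2$ these are the \emph{nonnesting permutations}, which avoid $1221$ and $2112$. Let $C_n^{k,\si}(t,u)$ be the sum of $t^{\des(\pi)}u^{\plat(\pi)}$ over the canon permutations with a given $\si$. Elizalde proved that
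\begin{equation}\label{eq:Eli}
C_n^{k,\si}(t,u)=t^{\des(\si)}\,C_n^{k,\id}(t,u),\qquad\text{and so}\qquad
\sum_{\si\in\Sym_n}C_n^{k,\si}(t,u)=A_n(t)\,C_n^{k,\id}(t,u).
\end{equation}
The case $k=2$ is the main theorem of~\cite{E1}. There $C_n^{2,\id}(t,u)$ is the Narayana polynomial that counts Dyck paths by high peaks and low peaks. The general case, proved in~\cite{E2}, can be read as a statement about standard Young tableaux of rectangular shape, and it settled a conjecture of Sulanke~\cite{Su}. More recent work fixes the Dyck path instead of $\si$~\cite{DM}, or imposes pattern avoidance~\cite{La,Sh}.

Equation~\eqref{eq:Eli} generally fails if only some of the $k$ subsequences are required to spell $\si$, or if the rectangle is replaced by another shape. Our goal is to find the identity that takes its place.

\subsection{Labeled posets and $\gamma$-positivity}\label{sec:posets}

Let $\Gamma_d$ be the set of linear combinations, with nonnegative integer coefficients, of the polynomials $t^i(1+t)^{d-2i}$, where $i$ is an integer with $0\le 2i\le d$. Its elements are called \emph{$\gamma$-positive}. Their coefficients are symmetric about $d/2$ and unimodal; see~\cite{At} for a survey. Foata and Sch\"utzenberger~\cite{FS} proved that $A_n(t)\in\Gamma_{n-1}$. Let $\Gamma^u_d$ be the set of polynomials
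$$\sum_{p=0}^d u^pf_p(t),\qquad\text{where } f_p\in\Gamma_{d-p}.$$
These are called \emph{partial $\gamma$-positive}~\cite{MMY}. This property of the distribution of descents and plateaus is known for all permutations of a multiset and for its Stirling permutations~\cite{LMZ}, and also for its quasi-Stirling permutations~\cite{YHY}.

A \emph{labeled poset} $(P,\omega)$ is a finite nonempty poset with an injection $\omega$ into a totally ordered set. Reading each linear extension as a word of labels and summing $t^{\des}$ gives a polynomial $W_{P,\omega}(t)$. A \emph{$(P,\omega)$-partition} is a weakly order-preserving map $f:P\to\ZZ$ such that $f(x)<f(y)$ whenever $x<y$ and $\omega(x)>\omega(y)$. If $\Omega(q)$ counts those with values in $\{0,\dots,q\}$, then by a theorem of Stanley \cite[Thm.~3.15.8]{EC1},
\begin{equation}\label{eq:Stanley}
\sum_{q\ge0}\Omega(q)\,t^q=\frac{W_{P,\omega}(t)}{(1-t)^{|P|+1}}.
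\end{equation}

Give a cover relation $x\lessdot y$ the sign $+1$ if $\omega(x)<\omega(y)$, and $-1$ otherwise. Following Br\"and\'en~\cite{Br}, we call $(P,\omega)$ \emph{sign-graded of rank $r$} if the signs along every maximal chain add up to $r$. The sum of the signs along a saturated chain from a minimal element to $x$ then depends only on $x$, and we denote it by $\rho(x)$. Br\"and\'en showed that $W_{P,\omega}\in\Gamma_{|P|-1-r}$ in this case.

Beck and Deligeorgaki~\cite{BD} brought these tools to canon permutations. They label the element $(x,j)$ of the product poset $P\times[n]$ by the pair $(\si_j,\omega(x))$, ordered lexicographically, and call this labeling $\omega\times\si$. Using Stembridge's shift equivalence~\cite{St}, they extend the case $u=1$ of~\eqref{eq:Eli} to $P\times[n]$ for every naturally labeled $P$, and they show that the descent polynomial of canon permutations is $\gamma$-positive. They also consider the posets $Q$ obtained from $P\times[n]$ by deleting some cover relations $(x,j)\lessdot(x,j+1)$, and the \emph{dissonant canon polynomials}
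\begin{equation}\label{eq:diss}
\sum_{\si\in\Sym_n}W_{Q,\omega\times\si}(t),
\end{equation}
which need not factor. They prove that~\eqref{eq:diss} is palindromic when $P$ is graded and all its maximal chains have the same number of descents, and they conjecture that these polynomials are $\gamma$-positive \cite[Sec.~4]{BD}. Br\"and\'en's theorem does not apply term by term, since the summands need not be palindromic.

Section~\ref{sec:results} states our two expansion theorems and derives from them Equation~\eqref{eq:Eli}, its converse, and the conjecture. The theorem for words is proved in Section~\ref{sec:proofs}, and the one for sign-graded posets in Section~\ref{sec:gamma}. Section~\ref{sec:general} treats arbitrary labeled posets and rules arranged along a tree.

\section{Main results}\label{sec:results}

Fix positive integers $k_1,\dots,k_n$, and let $M=k_1+\dots+k_n$.

\begin{definition}\label{def:rules}
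A \emph{system of rules} is a sequence $R=(R_1,\dots,R_{n-1})$ of arbitrary subsets $R_j\subseteq[k_j]\times[k_{j+1}]$. For $\si\in\Sym_n$, let $\C_R^\si$ be the set of words having $k_j$ copies of $\si_j$ for each $j\in[n]$, in which the $a$th copy of $\si_j$ is to the left of the $b$th copy of $\si_{j+1}$ whenever $(a,b)\in R_j$. Let
$$C_R^\si(t,u)=\sum_{\pi\in\C_R^\si}t^{\des(\pi)}u^{\plat(\pi)}\qquad\text{and}\qquad C_R(t,u)=\sum_{\si\in\Sym_n}C_R^\si(t,u).$$
\end{definition}

For instance, let all $k_j=k$ and all $R_j=\{(a,a):a\in J\}$, for a nonempty $J\subseteq[k]$. Then $C_R$ enumerates the words in which the subsequences of $a$th copies, for $a\in J$, all agree. We get canon permutations when $J=[k]$, and all permutations of the multiset when $|J|=1$. If instead $k_1\ge\dots\ge k_n$ and $R_j=\{(a,a):a\in[k_{j+1}]\}$, then $\C_R^\si$ encodes the standard Young tableaux of shape $(k_1,\dots,k_n)$, and $\des$ is the statistic $\des_\si$ that was studied for rectangles in~\cite{E2}. Skew shapes are obtained by offsetting the two coordinates of the rules.

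For $K\subseteq[n-1]$, cut $[n]$ between $j$ and $j+1$ for every $j\in[n-1]\setminus K$, and let $\alpha_1,\dots,\alpha_\ell$ be the sizes of the resulting intervals. Define
$$A_{n,K}(t)=\sum_{\si\in\Sym_n}t^{|K\cap\Des(\si)|}=\binom{n}{\alpha_1,\dots,\alpha_\ell}A_{\alpha_1}(t)\cdots A_{\alpha_\ell}(t).$$
The second equality comes from choosing the set of values of $\si$ on each interval, and then their order. Thus $A_{n,K}\in\Gamma_{|K|}$ and $A_{n,[n-1]}=A_n$.

\begin{theorem}\label{thm:main}
For every system of rules $R$, there are unique polynomials $N_{R,K}(t,u)$, indexed by $K\subseteq[n-1]$, such that
\begin{equation}\label{eq:main}
C_R^\si(t,u)=\sum_{K\subseteq[n-1]}t^{|K\cap\Des(\si)|}\,N_{R,K}(t,u)\qquad\text{for all }\si\in\Sym_n.
\end{equation}
They satisfy $N_{R,K}\in\Gamma^u_{M-1-|K|}$. Consequently,
$$C_R(t,u)=\sum_{K\subseteq[n-1]}A_{n,K}(t)\,N_{R,K}(t,u)\ \in\ \Gamma^u_{M-1}.$$
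\end{theorem}

Uniqueness is immediate. The matrix $(t^{|K\cap S|})_{S,K\subseteq[n-1]}$ is a tensor power of $\left(\begin{smallmatrix}1&1\\1&t\end{smallmatrix}\right)$, so if $\si^S$ is any permutation with descent set $S$, then~\eqref{eq:main} forces
\begin{equation}\label{eq:inverse}
N_{R,K}(t,u)=\frac1{(1-t)^{n-1}}\sum_{S\subseteq[n-1]}(-1)^{|S\cap K|}(-t)^{n-1-|S\cup K|}\,C_R^{\si^S}(t,u).
\end{equation}
The substance of the theorem is the positivity of this alternating sum.

\begin{example}
Let $n=3$, $k_1=k_2=k_3=2$ and $R_1=R_2=\{(1,1)\}$. Then
\begin{align*}
N_{R,\{1,2\}}&=u^3+3ut+t(1+t), & N_{R,\{2\}}&=u^2t+t^2,\\
N_{R,\{1\}}&=2u^2t+ut(1+t)+2t^2, & N_{R,\emptyset}&=ut^2.
\end{align*}
At $u=1$ we get the descent polynomial of all $90$ permutations of $\{1,1,2,2,3,3\}$, in the form
$$(1+4t+t^2)^2+3(1+t)\cdot3t(1+t)+3(1+t)\cdot t(1+t)+6t^2=1+20t+48t^2+20t^3+t^4.$$
\end{example}

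Positivity lets us decide when the expansion reduces to the term $K=[n-1]$. Condition~(iv) below clearly holds for canon permutations, so the next result contains Equation~\eqref{eq:Eli}. It also shows that the factor $C_n^{k,\id}(t,u)$ there belongs to $\Gamma^u_{(k-1)n}$.

\begin{corollary}\label{cor:factor}
The following are equivalent:
\begin{enumerate}[(i)]
\item $C_R(t,u)=A_n(t)\,C_R^\id(t,u)$;
\item $N_{R,K}=0$ for all $K\ne[n-1]$;
\item $C_R^\si(t,u)=t^{\des(\si)}C_R^\id(t,u)$ for all $\si\in\Sym_n$;
\item every $R_j$ contains a pair of the form $(a,1)$ and a pair of the form $(k_j,b)$, possibly the same.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $C_R^\id=\sum_KN_{R,K}$, and the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are clear. Since $A_{n,K}(1)=n!$ and $A_{n,K}'(1)=n!\,|K|/2$, the $t$-derivative of $A_nC_R^\id-C_R$ at $t=u=1$ is
$$\frac{n!}{2}\sum_K(n-1-|K|)\,N_{R,K}(1,1).$$
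As the $N_{R,K}$ have nonnegative coefficients, (i) implies (ii).

For $j\in[n-1]$, let $\tau=(n-j+1)\dots n\,1\dots(n-j)$, whose descent set is $\{j\}$. Replacing each letter $i$ by $\tau_i$ is a bijection from $\C_R^\id$ to $\C_R^\tau$. It creates a descent wherever a letter $\le j$ is followed by a letter $>j$, destroys one wherever the opposite happens, and affects no other descents. So the number of descents of $\pi$ increases by $\chi(\pi_1\le j)-\chi(\pi_M\le j)$, where $\chi$ denotes an indicator. Differentiating $tC_R^\id-C_R^\tau=(t-1)\sum_{K\not\ni j}N_{R,K}$ at $t=u=1$, we obtain
$$\sum_{K\not\ni j}N_{R,K}(1,1)=|\{\pi\in\C_R^\id:\pi_1>j\}|+|\{\pi\in\C_R^\id:\pi_M\le j\}|.$$
Hence (ii) holds if and only if every word in $\C_R^\id$ starts with $1$ and ends with $n$. These words are the linear extensions of the order on the copies of the letters generated by the rules and by the order among copies of each letter. The first copy of $j+1$ is minimal exactly when $R_j$ has no pair $(a,1)$, and the last copy of $j$ is maximal exactly when $R_j$ has no pair $(k_j,b)$. Thus (ii) is equivalent to~(iv).
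\end{proof}

Partial $\gamma$-positivity does not imply $\gamma$-positivity at $u=1$, because different powers of $u$ come with different centers of symmetry. For this we need a second theorem, which we state for posets.

Let $(P_1,\omega_1),\dots,(P_n,\omega_n)$ be disjoint labeled posets with a total of $M$ elements, and let $R_j\subseteq P_j\times P_{j+1}$ for $j\in[n-1]$. Let $Q$ be the poset on their union generated by the orders of the $P_j$ and the relations $x<y$ for $(x,y)\in R_j$. For $\si\in\Sym_n$, label each $x\in P_j$ by $(\si_j,\omega_j(x))$, ordered lexicographically, and let $W_Q^\si(t)$ be the descent polynomial of this labeled poset.

\begin{theorem}\label{thm:poset}
Suppose that every $(P_j,\omega_j)$ is sign-graded of the same rank $r$, and that $\rho(x)=\rho(y)$ for all $j$ and all $(x,y)\in R_j$. Then there are unique polynomials $N_{Q,K}(t)$ such that
$$W_Q^\si(t)=\sum_{K\subseteq[n-1]}t^{|K\cap\Des(\si)|}\,N_{Q,K}(t)\qquad\text{for all }\si\in\Sym_n,$$
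and they satisfy $N_{Q,K}\in\Gamma_{M-1-r-|K|}$. Consequently,
$$\sum_{\si\in\Sym_n}W_Q^\si(t)=\sum_{K\subseteq[n-1]}A_{n,K}(t)\,N_{Q,K}(t)\ \in\ \Gamma_{M-1-r}.$$
\end{theorem}

The case $n=1$ is Br\"and\'en's theorem. A graded labeled poset whose maximal chains all have the same number of descents is sign-graded, so the following corollary proves the conjecture of Beck and Deligeorgaki in the full generality of their palindromicity theorem.

\begin{corollary}\label{cor:BD}
If $(P,\omega)$ is sign-graded of rank $r$, then every dissonant canon polynomial~\eqref{eq:diss} belongs to $\Gamma_{n|P|-1-r}$. In particular, it is unimodal.
\end{corollary}

\begin{proof}
Let each $(P_j,\omega_j)$ be a copy of $(P,\omega)$, and let $R_j$ consist of the cover relations $(x,j)\lessdot(x,j+1)$ that were not deleted.
\end{proof}

For words, we obtain a strengthening of the symmetries of descents and weak descents found in~\cite{E1}.

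\begin{corollary}
If $k_j=k$ and $R_j\subseteq\{(a,a):a\in[k]\}$ for all $j$, then $C_R(t,1)\in\Gamma_{k(n-1)}$ and $C_R(t,t)\in\Gamma_{k(n+1)-2}$.
\end{corollary}

\begin{proof}
Let each $P_j$ be a chain with $k$ elements. With increasing labels, $r=k-1$ and $W_Q^\si(t)=C_R^\si(t,1)$. With decreasing labels, $r=1-k$ and $W_Q^\si(t)=C_R^\si(t,t)$.
\end{proof}

\section{The expansion for descents and plateaus}\label{sec:proofs}

This section proves Theorem~\ref{thm:main}. In Section~\ref{sec:networks} we express $C_R^\si$ as a weighted count of the integer solutions of a system of inequalities, which we record as a directed graph. In Section~\ref{sec:strings} we describe certain directed paths, each of which contributes one term of the desired expansion. In Section~\ref{sec:gluing} we add the letters one at a time, and show that the count remains a nonnegative combination of such paths.

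\subsection{Words as placements of networks}\label{sec:networks}

A \emph{network} is a finite directed graph in which every vertex is declared even or odd. Its edges are called \emph{links}. A link between vertices of opposite parity is \emph{plain}. Every other link carries a \emph{label} $\lambda$, and is written $x\xrightarrow{\lambda}y$. A \emph{placement} is a map $g$ that sends even vertices to even integers and odd vertices to odd integers. A link from $x$ to $y$ contributes
$$1\ \text{ if }g(x)<g(y),\qquad \text{its label if }g(x)=g(y),\qquad 0\ \text{ if }g(x)>g(y).$$
The middle case cannot occur for a plain link. The \emph{weight} $\wt_G(g)$ of a placement of a network $G$ is the product of the contributions of its links. A \emph{string} is a network that is a directed path, possibly a single vertex.

A network is \emph{anchored} if it has two distinguished vertices $\bot$ and $\top$, with $\bot$ even, and every vertex lies on a directed path from $\bot$ to $\top$. The other vertices are called \emph{inner}, and we assume that there is at least one. Placements of an anchored network are required to have $g(\bot)=0$, so only finitely many with a given $g(\top)$ have nonzero weight. If $G$ is anchored and has $M$ inner vertices, let
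$$F_G=\frac{(1-t)^{M+1}}{t}\sum_g\wt_G(g)\,t^{g(\top)/2}.$$

For a single link from $x$ to $y$, sum its contribution times $t^{d/2}$ over the possible differences $d=g(y)-g(x)$. The result is $\mu/(1-t)$, where
\begin{equation}\label{eq:value}
\mu=t^{1/2}\ \text{ for a plain link},\qquad \mu=t+\lambda(1-t)\ \text{ for a link with label }\lambda.
\end{equation}
We call $\mu$ the \emph{value} of the link. The differences along a string can be chosen independently. Hence, if $X$ is an anchored string whose first and last links are plain, then $F_X$ is the product of the values of its other links.

Let $v$ be an indeterminate and put $u=t+v(1-t)$, so that $t$ and $u$ are algebraically independent. Links with labels $1$, $0$ and $v$ have values $1$, $t$ and $u$, respectively. Let $e_1,\dots,e_{n-1}$ be parameters taking values in $\{0,1\}$.

Given a system of rules $R$, let $H_j$ be the string
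$$\bot\to(j,1)\xrightarrow{v}(j,2)\xrightarrow{v}\cdots\xrightarrow{v}(j,k_j)\to\top,$$
where $\top$ is even and the inner vertices are odd. Let $G_R$ be the union of $H_1,\dots,H_n$, which share $\bot$ and $\top$, together with a link $(j,a)\xrightarrow{e_j}(j+1,b)$ for each $j$ and each $(a,b)\in R_j$. The next lemma is the usual proof of~\eqref{eq:Stanley}, adapted to record plateaus.

\begin{lemma}\label{lem:words}
Let $\si\in\Sym_n$. Set $e_j=0$ for $j\in\Des(\si)$, and $e_j=1$ otherwise. Then $F_{G_R}=C_R^\si(t,u)$.
\end{lemma}

\begin{proof}
In a word $\pi$ with $k_j$ copies of each $\si_j$, identify the $a$th copy of $\si_j$ with the vertex $(j,a)$. Let $X_\pi$ be the anchored string that visits the inner vertices in the order given by $\pi$, with labels $1$, $0$ and $v$ at the ascents, descents and plateaus of $\pi$, respectively. Then $F_{X_\pi}=t^{\des(\pi)}u^{\plat(\pi)}$, so it suffices to show that $\wt_{G_R}(g)=\sum_{\pi\in\C_R^\si}\wt_{X_\pi}(g)$ for each $g$.

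Both sides vanish unless $g$ is weakly increasing along every $H_j$. If it is, then exactly one word $\pi$ has $\wt_{X_\pi}(g)\ne0$, namely the one that lists the vertices $(j,a)$ in lexicographic order of the triples $(g(j,a),\si_j,a)$. For this word, $\wt_{X_\pi}(g)=\prod_j\wt_{H_j}(g)$, since both have one factor $v$ for each equality $g(j,a)=g(j,a+1)$. By the choice of $e_j$, the link $(j,a)\xrightarrow{e_j}(j+1,b)$ contributes $1$ if $(j,a)$ precedes $(j+1,b)$ in $\pi$, and $0$ otherwise. So these links together contribute $\chi(\pi\in\C_R^\si)$.
\end{proof}

\subsection{Admissible strings}\label{sec:strings}

A \emph{coin} is a random variable $c$ that is uniform on $\{0,1\}$. Different coins are independent, and we write $\bar c=1-c$. We allow $c$ and $\bar c$ as labels, and from now on $F_G$ is understood to be averaged over all coins.

Let $U$ be a set of inner vertices of an anchored network $G$, and call the remaining inner vertices \emph{hidden}. For a placement of $U\cup\{\top\}$, sum $\wt_G$ over all ways to place the hidden vertices, and average over the coins. This defines a function on placements of $U\cup\{\top\}$, which we denote by $\mg{G}_U$.

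\begin{definition}\label{def:positive}
An anchored string is \emph{admissible} if its first and last links are plain, each of its labels is $v$, some $e_j$, or $c$ or $\bar c$ for some coin $c$, and no label other than $v$ occurs more than once. Here labels are compared as symbols, so $c$ and $\bar c$ may both occur.

An anchored network $G$ is \emph{positive on $U$} if $\mg{G}_U$ is a finite linear combination, with nonnegative rational coefficients, of functions $\mg{X}_U$ for admissible strings $X$ such that:
\begin{itemize}
\item $X$ has as many inner vertices as $G$, these include $U$, and the vertices of $U\cup\{\top\}$ have the same parities as in $G$;
\item each of the labels $v,e_1,\dots,e_{n-1}$ occurs in $X$ only if it occurs in $G$.
\end{itemize}
The same strings and coefficients must work for all values of the parameters $e_j$.
\end{definition}

Note that the label $1-e_j$ is not allowed in an admissible string. A network that is positive on $U$ is positive on every subset of $U$, by summing over the positions of the omitted vertices.

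\begin{lemma}\label{lem:evaluate}
If $G$ has $M$ inner vertices and is positive on some set, then
$$F_G=\sum_{K\subseteq[n-1]}\Phi_K\prod_{j\in K}t^{1-e_j},$$
where $\Phi_K$ does not depend on the $e_j$ and is a nonnegative rational combination of terms
$$u^p\,t^i\,(1+t)^{M-1-|K|-p-2i},$$
with $p$, $2i$ and $M-1-|K|-p-2i$ nonnegative integers. If $v$ does not occur in $G$, then $p=0$ in every term.
\end{lemma}

\begin{proof}
Since $F_G$ depends linearly on $\mg{G}_U$, we may assume that $G$ is an admissible string. Then $F_G$ is the average of the product of the values of its $M-1$ middle links. By~\eqref{eq:value}, a plain link gives $t^{1/2}$, a label $v$ gives $u$, and a label $e_j$ gives $t^{1-e_j}$. A coin that appears on one link gives $(1+t)/2$. A coin that appears on two links does so as $c$ and $\bar c$, and these together give $t$. Take $K$ to be the set of $j$ such that $e_j$ occurs.
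\end{proof}

The two kinds of coins in this proof play the roles of the two letters in the $\mathbf{cd}$-index of the symmetric group \cite[Sec.~1.6]{EC1}. We need two ways of rewriting networks. A \emph{stretch} is a directed path $z_0\to z_1\to\dots\to z_\ell$, with links of any kind, such that $z_1,\dots,z_{\ell-1}$ are hidden and lie on no other links.

\begin{lemma}\label{lem:stretch}
The function $\mg{G}_U$ is unchanged by the following operations on a stretch, where the parities of $z_1,\dots,z_{\ell-1}$ are reassigned to fit the new links:
\begin{enumerate}[(a)]
\item permuting its links;
\item replacing two links with labels $\lambda$ and $1-\lambda$, where $\lambda$ is a coin or some $e_j$, by plain links.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operations preserve the number of plain links modulo $2$, so the parities can be reassigned without changing those of $z_0$ and $z_\ell$. Fix the values of all coins, and let $d=g(z_\ell)-g(z_0)$. The contribution of the stretch, summed over the positions of $z_1,\dots,z_{\ell-1}$, is the coefficient of $t^{d/2}$ in $\mu_1\cdots\mu_\ell/(1-t)^\ell$, where the $\mu_i$ are the values of its links. Neither operation changes this product, because $1\cdot t=t^{1/2}\cdot t^{1/2}$.
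\end{proof}

Next, let $X$ and $Y$ be strings with no common vertex, not necessarily anchored, and let $c_1,c_2,\dots$ be new coins. Let $s$ be a shuffle of the vertex sequences of $X$ and $Y$. A \emph{run} of $s$ is a maximal segment of vertices of the same parity. We turn $s$ into a string $Z_s$ by joining each vertex $z$ to the next vertex $z'$ as follows:
\begin{itemize}
\item if $z$ and $z'$ have opposite parities, the link is plain;
\item if they have the same parity and both come from $X$, or both from $Y$, the link keeps the label that it has there;
\item otherwise they lie in the same run, say the $i$th, and the label is $c_i$ if $z$ comes from $X$, and $\bar c_i$ if $z$ comes from $Y$.
\end{itemize}
Grouping vertices into runs by parity is an idea from Br\"and\'en's decomposition of sign-graded posets~\cite{Br}.

\begin{lemma}\label{lem:shuffle}
For every placement $g$ and all values of the coins,
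$$\wt_X(g)\wt_Y(g)=\sum_s\wt_{Z_s}(g).$$
If some plain links are added to $X\cup Y$, then the weight of the resulting network is the same sum, restricted to the shuffles $s$ in which every added link points forward.
\end{lemma}

\begin{proof}
Both sides vanish unless $g$ is weakly increasing along $X$ and $Y$, so assume that it is. Only shuffles along which $g$ is weakly increasing can contribute. These differ only in how, for each integer $d$, the vertices of $X$ placed at $d$ are interleaved with the vertices of $Y$ placed at $d$. All these vertices lie in one run, whose index $i$ is determined by $g$ and $d$.

If $c_i=1$, a link from a vertex of $Y$ to a vertex of $X$, both placed at $d$, contributes $0$. So those from $X$ must come first, and the link from the last of them to the first one from $Y$, if there is such a link, contributes $1$. If $c_i=0$, the roles of $X$ and $Y$ are exchanged. This leaves a single shuffle. In it, any two consecutive vertices of $X$ or of $Y$ that have the same position are still joined by their original link, and all other links contribute $1$. This proves the identity.

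If $\wt_{Z_s}(g)\neq0$ and $z,z'$ have opposite parities, then $g(z)<g(z')$ if and only if $z$ precedes $z'$ in $s$. This gives the second statement.
\end{proof}

\subsection{Attaching a new letter}\label{sec:gluing}

The following lemma is the heart of the paper. Its first step is a shift of the kind used in~\cite{Br,St,BD}, which moves the dependence on $e$ from the rules to the two ends of a string. The price is a forbidden label $1-e$. The second step, which is the main new ingredient, removes that label without introducing negative terms.

\begin{lemma}\label{lem:glue}
Let $G$ and $H$ be anchored networks without coins that share only $\bot$ and $\top$, and that are positive on $U$ and $U'$, respectively. Suppose that no $e_j$ occurs in both, and let $e$ be one of the parameters that occurs in neither. Let $S\subseteq U\times U'$ be a set of pairs of vertices of equal parity. Then the network obtained from $G\cup H$ by adding a link $x\xrightarrow{e}y$ for each $(x,y)\in S$ is positive on~$U'$.
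\end{lemma}

\begin{proof}
The function $\mg{\cdot}_{U'}$ of the new network is bilinear in $\mg{G}_U$ and $\mg{H}_{U'}$. We may therefore replace $G$ and $H$ by admissible strings $X$ and $Y$, with no inner vertex, coin or parameter $e_j$ in common. Let their inner vertices be $x_1,\dots,x_m$ and $y_1,\dots,y_\ell$, in order. It suffices to prove positivity on $\{y_1,\dots,y_\ell\}$, and we write $\mg{\cdot}$ with this set understood. Let $\bar e=1-e$.

\medskip\noindent\emph{Step 1: shifting $X$.}
Reverse the parity of every $x_i$, and replace $g(x_i)$ by $g'(x_i)=g(x_i)-2e+1$, keeping the other vertices in place. This is a bijection on placements, and it preserves the contributions of the links among the $x_i$. The other links that involve some $x_i$ contribute the indicators of the following conditions:
\begin{align*}
g(y)-g(x)\ge 2-2e&\iff g(y)-g'(x)\ge1\qquad\text{for }(x,y)\in S,\\
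g(x_1)\ge1&\iff g'(x_1)\ge2-2e,\\
g(\top)-g(x_m)\ge1&\iff g(\top)-g'(x_m)\ge 2-2\bar e.
\end{align*}
So, without changing $\mg{\cdot}$, we may make the links from $S$ plain, and replace the first and last links of $X$ by $\bot\xrightarrow{e}x_1$ and $x_m\xrightarrow{\bar e}\top$. From now on the $x_i$ have their new parities. In particular, $x_m$ has the parity of $\top$.

\medskip\noindent\emph{Step 2: sliding the link $\bar e$.}
For $i\in[m]$, form a string $X_i$ as follows. Delete the last link of $X$, split $x_i$ into two vertices $x_i^-$ and $x_i^+$ of the same parity as $x_i$, join them by a link with label $\bar e$, and identify the last vertex ($x_m$ if $i<m$, and $x_m^+$ if $i=m$) with $\top$:
$$X_i:\qquad \bot\xrightarrow{e}x_1\dashrightarrow\cdots\dashrightarrow x_{i-1}\dashrightarrow x_i^-\xrightarrow{\bar e}x_i^+\dashrightarrow x_{i+1}\dashrightarrow\cdots\dashrightarrow x_m=\top.$$
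The dashed arrows are the $m-1$ middle links of $X$, in their original order. This string again has $m$ inner vertices.

Let $G_i^-$ be the union of $X_i$, $Y$ and the plain links from $S$, where those that start at $x_i$ are attached to $x_i^-$. Define $G_i^+$ in the same way, attaching them to $x_i^+$. (A link from $S$ may now start at $\top$, in which case all weights are zero.) The network produced in Step~1 is $G_m^-$.

For $i\ge2$, the path from $x_{i-1}$ through $x_i^-$ to $x_i^+$ is a stretch of $G_i^+$. Exchanging its two links gives $G_{i-1}^-$, up to the names of the vertices. Hence $\mg{G_i^+}=\mg{G_{i-1}^-}$ by Lemma~\ref{lem:stretch}(a), and so
\begin{equation}\label{eq:telescope}
\mg{G_m^-}=\mg{G_1^+}+\sum_{i=1}^m\bigl(\mg{G_i^-}-\mg{G_i^+}\bigr).
\end{equation}
In $G_1^+$, the path $\bot\xrightarrow{e}x_1^-\xrightarrow{\bar e}x_1^+$ is a stretch. Let $G_0$ be obtained by making its two links plain, so that $\mg{G_1^+}=\mg{G_0}$ by Lemma~\ref{lem:stretch}(b).

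Let $I$ be the set of $i$ such that $x_i$ occurs in a pair of $S$. For $i\notin I$, the difference in~\eqref{eq:telescope} is zero. For $i\in I$, let $y$ be the first vertex of $Y$ with $(x_i,y)\in S$. Only placements that are weakly increasing along $X_i$ and $Y$ matter, and for these the links from $S$ attached to $x_i^\pm$ together contribute $\chi(g(x_i^\pm)<g(y))$. Since $y$ and $x_i^\pm$ have opposite parities,
$$\chi\bigl(g(x_i^-)<g(y)\bigr)-\chi\bigl(g(x_i^+)<g(y)\bigr)=\chi\bigl(g(x_i^-)<g(y)<g(x_i^+)\bigr).$$
Thus the difference equals $\mg{G_i}$, where $G_i$ is $G_i^-$ with an extra plain link $y\to x_i^+$. We conclude that
\begin{equation}\label{eq:positive}
\mg{G_m^-}=\mg{G_0}+\sum_{i\in I}\mg{G_i}.
\end{equation}

\medskip\noindent\emph{Step 3: merging the two strings.}
Each network on the right of~\eqref{eq:positive} consists of a string $X'$ from $\bot$ to $\top$ with $m$ inner vertices, the part $Y'$ of $Y$ from $y_1$ to $y_\ell$, and some extra plain links, among them $\bot\to y_1$ and $y_\ell\to\top$. By Lemma~\ref{lem:shuffle}, its weight is a sum of weights of strings $Z_s$, over the shuffles of $X'$ and $Y'$ in which the extra links point forward. Each such $Z_s$ goes from $\bot$ to $\top$ and has $m+\ell$ inner vertices. We show that it can be made admissible without changing $\mg{Z_s}$.

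The label $\bar e$ does not occur in $Z_s$. Indeed, it does not occur in $G_0$, and for $i\in I$ the extra links of $G_i$ force a vertex of $Y'$ to lie between $x_i^-$ and $x_i^+$. Every other label inherited from $X'$ or $Y'$, except $v$, occurs at most once.

Let $c$ be one of the new coins. The links labeled $c$ or $\bar c$ lie in a single run. They mark the passages from $X'$ to $Y'$ and from $Y'$ to $X'$ within that run, so they alternate. Whenever a link labeled $\bar c$ is followed later by one labeled $c$, pair it with the next such link. The vertices between the two are inner vertices of $X'$, so they are hidden, and the two links are the ends of a stretch. These stretches have no links or hidden vertices in common, and Lemma~\ref{lem:stretch}(b) lets us make all paired links plain. At most one label $c$ and at most one label $\bar c$ remain.

Finally, the part of the string from $\bot$ to $y_1$ is a stretch. It contains a plain link, because $Y$ is admissible and so $\bot$ and $y_1$ have opposite parities. By Lemma~\ref{lem:stretch}(a), we may move this link to the front. In the same way, we move a plain link of the stretch from $y_\ell$ to $\top$ to the end. The string is now admissible.

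None of the strings that we constructed depends on the values of the parameters. Their labels other than coins come from $X$ and $Y$, except for $e$, which can occur only when $S\ne\emptyset$. So all the conditions of Definition~\ref{def:positive} hold.
\end{proof}

\begin{example}
Let $n=2$, $k_1=k_2=2$ and $R_1=\{(1,1)\}$, and apply the proof to $X=H_1$ and $Y=H_2$. Then $I=\{1\}$. The network $G_0$ gives the first string below, and $G_1$ gives the other two:
\begin{gather*}
\bot\to x_1^-\to x_1^+\to y_1\xrightarrow{v}y_2\to\top,\\
\bot\xrightarrow{e}x_1^-\to y_1\xrightarrow{v}y_2\to x_1^+\xrightarrow{v}\top,\qquad\quad
\bot\xrightarrow{e}x_1^-\to y_1\to x_1^+\to y_2\to\top.
\end{gather*}
Hence $F_{G_R}=ut+t^{1-e}(u^2+t)$. This agrees with the words $1221$, $1122$, $1212$ when $e=1$, and with $2112$, $2211$, $2121$ when $e=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
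Each $H_j$ is an admissible string, so it is positive on its set $V_j$ of inner vertices. By Lemma~\ref{lem:glue} and induction on $j$, the part of $G_R$ on $\{\bot,\top\}\cup V_1\cup\dots\cup V_j$ is positive on $V_j$. So $G_R$ is positive on $V_n$, and Lemmas~\ref{lem:words} and~\ref{lem:evaluate} give
$$C_R^\si(t,u)=\sum_K t^{|K\cap\Des(\si)|}\,\Phi_K\qquad\text{for all }\si\in\Sym_n.$$
It follows that $\Phi_K$ equals the right-hand side of~\eqref{eq:inverse}, which lies in $\ZZ[u][[t]]$. The terms of $\Phi_K$ in Lemma~\ref{lem:evaluate} have nonnegative coefficients and cannot cancel, so every exponent $i$ that occurs is a nonnegative integer. After collecting equal terms, their coefficients are integers too, by induction on $i$ for each $p$, because the lowest term of $t^i(1+t)^{d-2i}$ is $t^i$. Hence $N_{R,K}=\Phi_K\in\Gamma^u_{M-1-|K|}$. The last statement follows by summing over $\si$ and using $A_{n,K}\in\Gamma_{|K|}$.
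\end{proof}

\section{The expansion for sign-graded posets}\label{sec:gamma}

To prove Theorem~\ref{thm:poset}, we apply Lemma~\ref{lem:glue} to different building blocks. Under the hypotheses of that theorem, give each $x\in P_j$ the parity of $\rho(x)+1$, and give $\top$ the parity of $r$. In this section, $H_j$ denotes the Hasse diagram, directed upward, of the poset obtained from $P_j$ by adding a minimum $\bot$ and a maximum $\top$. Since $\rho$ changes by $\pm1$ along a cover relation, and equals $0$ on minimal elements and $r$ on maximal ones, all the links of $H_j$ are plain.

\begin{lemma}\label{lem:Hasse}
The network $H_j$ is positive on $P_j$.
\end{lemma}

\begin{proof}
Start with any directed path from $\bot$ to $\top$ in $H_j$. Insert the other vertices one at a time by Lemma~\ref{lem:shuffle}, taking $Y$ to be a single vertex and using new coins for each insertion. An insertion creates at most one label $c$ and one label $\bar c$, for a single new coin $c$, and it does not duplicate any old label. So the weight of the initial path, as a function on placements of all of $H_j$, is a sum of weights of strings whose labels are distinct and come from coins.

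Now add the remaining links of $H_j$. They are plain, so as in Lemma~\ref{lem:shuffle} this discards the strings that are not linear extensions, and leaves the other weights unchanged. In a surviving string, $\bot$ is followed by a minimal element of $P_j$ and $\top$ is preceded by a maximal one. Its first and last links are therefore plain, and it is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Let $G$ be the union of $H_1,\dots,H_n$ and the links $x\xrightarrow{e_j}y$ for $(x,y)\in R_j$. The endpoints of these links have equal parity because $\rho(x)=\rho(y)$. By Lemmas~\ref{lem:Hasse} and~\ref{lem:glue} and induction, $G$ is positive on $P_n$.

Fix $\si$, and choose the $e_j$ as in Lemma~\ref{lem:words}. Placements $g$ of $G$ correspond bijectively to pairs consisting of a map $f:Q\to\ZZ$ and an integer $q$, via
$$g(x)=2f(x)+\rho(x)+1,\qquad g(\top)=2q+r+2.$$
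The weight of $g$ is $1$ if the following conditions hold for all $j$, and $0$ otherwise:
\begin{itemize}
\item $f\ge0$ on the minimal elements of $P_j$, and $f\le q$ on its maximal elements;
\item $f(x)\le f(y)$ for each cover relation $x\lessdot y$ of $P_j$, with strict inequality if its sign is $-1$;
\item $f(x)\le f(y)$ for each $(x,y)\in R_j$, with strict inequality if $\si_j>\si_{j+1}$.
\end{itemize}
The relations in the last two items generate $Q$, and the inequality is strict exactly when the label of $x$ in $Q$ exceeds that of $y$. So the conditions say that $f$ is a partition of the labeled poset $Q$ with values in $\{0,\dots,q\}$. By~\eqref{eq:Stanley}, we have $F_G=t^{r/2}\,W_Q^\si(t)$.

Lemma~\ref{lem:evaluate} now gives the expansion, with $N_{Q,K}=t^{-r/2}\Phi_K$. Since $v$ does not occur in $G$, this is a nonnegative combination of terms
$$t^{i'}(1+t)^{M-1-r-|K|-2i'},\qquad\text{where } i'=i-r/2.$$
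Equation~\eqref{eq:inverse}, with $W_Q^{\si^S}$ in place of $C_R^{\si^S}$, shows that $N_{Q,K}$ is unique and lies in $\ZZ[[t]]$. As in the proof of Theorem~\ref{thm:main}, it follows that every $i'$ that occurs is a nonnegative integer, and that the coefficients are integers. Hence $N_{Q,K}\in\Gamma_{M-1-r-|K|}$. Summing over $\si$ completes the proof.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Arbitrary labeled posets}

Without the hypotheses of Theorem~\ref{thm:poset} the polynomials $N_{Q,K}$ need not be palindromic, but they still have nonnegative coefficients. Taking $Q=P\times[n]$ in the next result recovers the factorization of Beck and Deligeorgaki.

\begin{theorem}\label{thm:arbitrary}
For arbitrary labeled posets $(P_j,\omega_j)$ and arbitrary $R_j\subseteq P_j\times P_{j+1}$, there are polynomials $N_{Q,K}(t)$ with nonnegative integer coefficients such that $W_Q^\si=\sum_Kt^{|K\cap\Des(\si)|}N_{Q,K}$ for all $\si\in\Sym_n$. Moreover, $\sum_\si W_Q^\si=A_n\,W_Q^\id$ if and only if all minimal elements of $Q$ lie in $P_1$ and all maximal elements of $Q$ lie in $P_n$.
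\end{theorem}

\begin{proof}
Allow admissible strings to contain the constant labels $0$ and $1$ any number of times. The proof of Lemma~\ref{lem:glue} applies unchanged, with these labels treated like $v$. Their values are $t$ and $1$, so in Lemma~\ref{lem:evaluate} each $\Phi_K$ still has nonnegative coefficients.

Make $\top$ even and all the elements of $Q$ odd. Let $H_j$ be the Hasse diagram of $P_j$ with $\bot$ and $\top$ added, where the cover relations of $P_j$ of sign $+1$ have label $1$ and those of sign $-1$ have label $0$. Sorting the vertices by $(g(x),\omega_j(x))$, as in Lemma~\ref{lem:words}, writes $\wt_{H_j}$ as a sum of weights of admissible strings, one for each linear extension of $P_j$. So $H_j$ is positive on $P_j$. Joining the $H_j$ by links with labels $e_j$, we get a network $G$ that is positive on $P_n$. It has $F_G=W_Q^\si$, by~\eqref{eq:Stanley} with $g(x)=2f(x)+1$ and $g(\top)=2q+2$. The expansion and its integrality follow as before.

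The proof of Corollary~\ref{cor:factor} now applies, with ``a letter $\le j$'' read as ``an element of $P_1\cup\dots\cup P_j$''. It shows that the factorization holds if and only if every linear extension of $Q$ starts in $P_1$ and ends in $P_n$.
\end{proof}

\subsection{Rules along a tree}

So far, rules have related $\si_j$ only to $\si_{j+1}$. Let $T$ be any tree on $[n]$ with its edges oriented arbitrarily. For each arc $i\to j$, choose a set $R_{ij}\subseteq[k_i]\times[k_j]$, and require the $a$th copy of $\si_i$ to precede the $b$th copy of $\si_j$ whenever $(a,b)\in R_{ij}$. Define $C_R^\si$ accordingly, and let $\Des_T(\si)$ be the set of arcs $i\to j$ with $\si_i>\si_j$.

\begin{theorem}\label{thm:tree}
There are unique polynomials $N_{R,K}(t,u)$, indexed by the sets $K$ of arcs of $T$, such that $C_R^\si=\sum_Kt^{|K\cap\Des_T(\si)|}N_{R,K}$ for all $\si\in\Sym_n$. They satisfy $N_{R,K}\in\Gamma^u_{M-1-|K|}$.
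\end{theorem}

\begin{proof}
Define $G_R$ as in Section~\ref{sec:networks}, with one parameter for each of the $n-1$ arcs. Lemma~\ref{lem:words} holds with the same proof.

Lemma~\ref{lem:glue} remains true if all the new links point from $U'$ to $U$. To see this, reverse every link, exchange the roles of $\bot$ and $\top$, and replace $g$ by $g(\top)-g$, adjusting the parities to match. This preserves weights and admissibility, and reduces the claim to the lemma.

Now root $T$ at any vertex. The part of $G_R$ that corresponds to the subtree rooted at $j$ is positive on $V_j$, by induction: start with $H_j$, and attach the networks of the subtrees of the children of $j$ one at a time, always with $U'=V_j$. Finally, every orientation of a tree is acyclic, so every set of arcs equals $\Des_T(\si)$ for some $\si$. Thus~\eqref{eq:inverse} is available, and the proof ends like that of Theorem~\ref{thm:main}.
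\end{proof}

The theorem fails for graphs with cycles. Take $n=3$ and $k_1=k_2=k_3=2$, with $R_{12}=R_{23}=\{(1,1),(2,2)\}$ and $R_{31}=\{(1,2)\}$. The only allowed word is $\si_1\si_2\si_3\si_1\si_2\si_3$, so an expansion with nonnegative integer coefficients would have a single term. But this word has one descent for $\si=123$ and four for $\si=321$, although only two arcs are descents of $321$.

The alternating sum~\eqref{eq:inverse} resembles the definition of Stanley's local $h$-polynomials~\cite{Sloc}. Our proof of its positivity is recursive and averages over coins, so it does not directly exhibit a set of words counted by the $\gamma$-coefficients. A solution of the next problem would also address the request in \cite[Sec.~4]{BD} for an interpretation of the $\gamma$-coefficients of dissonant canon polynomials.

\begin{problem}
Describe the $\gamma$-coefficients of $N_{R,K}$ and $N_{Q,K}$ in terms of words or linear extensions.
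\end{problem}

Elizalde \cite[Sec.~5.2]{E1} also asks for the distribution of descents and plateaus on the words with $k\ge3$ copies of each letter whose underlying set partition is nonnesting. That condition involves all pairs of letters, and our results do not cover it.

\end{document}
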